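\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Polynomial-Time Quantum Adiabatic Evolution and Absence of a First-Order Transition in Random K-Satisfiability up to Density $2^K/\mathrm{poly}(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study random $K$-SAT with $N$ variables and $\gamma N$ clauses in a uniform transverse field $\Gamma$, without assuming replica symmetry or neglecting time correlations. Let $K$ be large and $\gamma\le 10^{-9}2^K/(K^3\ln K)$, which is within a polynomial factor of the satisfiability threshold. We prove that, with high probability, the spectral gap is at least of order $\Gamma N^{-\epsilon_K}$, where $\epsilon_K=2^{-K/2}$, for all $\Gamma>0$. The quantum adiabatic algorithm therefore finds a satisfying assignment in time $N^5$. We also prove that the ground-state energy per spin develops no cusp at any $\Gamma>0$, so a first-order quantum phase transition can occur only at larger $\gamma$. The proof combines a cluster expansion that is uniform in $\Gamma$ with a strong-disorder renormalization of the rare regions around variables of high degree.
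\end{abstract}

\maketitle

\section{Introduction}

Satisfiability of Boolean formulas is NP-complete \cite{cook}, and its random version is a standard test of general-purpose algorithms on typical instances. One such algorithm is the quantum adiabatic algorithm (QAA) \cite{farhi}. It represents $N$ variables by spins with the Hamiltonian
\begin{equation}
H(\Gamma)=2\sum_{a=1}^M\Pi_a-\Gamma\sum_{i=1}^N\hat\sigma^x_i ,\label{H}
\end{equation}
where $\Pi_a$ projects on the assignments that violate clause $a$. The spins start in the ground state of the transverse field, $\Gamma$ is lowered from $\infty$ to $0$, and the final state is measured. The time required is controlled by the gap $\Delta(\Gamma)=E_1-E_0$ between the two lowest levels. A first-order quantum phase transition appears as a cusp in $E_0(\Gamma)/N$ and usually brings an exponentially small gap.

Knysh and Smelyanskiy \cite{ks06} asked where such a transition lies in the plane of $\Gamma$ and $\gamma=M/N$ for random $K$-SAT. For $K=3$ and small $\Gamma$ they found a first-order line $\gamma_c(\Gamma)=\gamma_c(0)+C\Gamma$, assuming replica symmetry and neglecting correlations in imaginary time. Their later analysis, again replica symmetric and static, gave a smooth crossover instead \cite{ks08}. Neither calculation determines the gap. To our knowledge, for no $K\ge3$ has the QAA been shown to run in polynomial time at any $\gamma$ above the percolation threshold $1/[K(K-1)]$, below which the formula falls apart into small pieces.

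Here we determine a large part of the phase diagram rigorously. Put
\begin{equation}
\gamma_*=10^{-9}\frac{2^K}{K^3\ln K},\qquad \epsilon_K=2^{-K/2}.
\end{equation}

\begin{theorem}
There is a constant $K_0$ such that the following hold for fixed $K\ge K_0$ and $0<\gamma\le\gamma_*$, as $N\to\infty$.

(a) With probability tending to one,
\begin{equation}
\Delta(\Gamma)\ge\frac{\Gamma\,N^{-\epsilon_K}}{300\ln K}\qquad\text{for all }\Gamma>0 .\label{main}
\end{equation}

(b) With probability tending to one, the formula is satisfiable, and the QAA with the linear schedule
\begin{equation}
\mathcal H(s)=2s\sum_a\Pi_a-(1-s)\sum_i\hat\sigma^x_i,\qquad s=t/t_f,\label{linear}
\end{equation}
and any $t_f\ge N^5$ returns a satisfying assignment with probability $1-O(N^{-1/10})$.

(c) Every limit point $e(\Gamma)$ of the disorder-averaged energies $\langle E_0(\Gamma)\rangle/N$ is continuously differentiable on $(0,\infty)$.
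\end{theorem}

A typical formula leaves some variable unused, which forces $\Delta\le2\Gamma$. Thus (\ref{main}) is optimal up to the factor $N^{\epsilon_K}$ and a constant.

Two difficulties have to be met. As $\Gamma\to0$ the clauses become hard constraints, so they cannot be treated as a weak perturbation. We expand instead in the probability that a clause is violated. In addition, variables of unusually high degree form rare regions that can be slow on any time scale up to a power of $N$. We show that these regions do not lock together.

Section~\ref{sec:ksat} describes the ensemble and its rare regions, and Sec.~\ref{sec:review} reviews earlier work. In Sec.~\ref{sec:quantum} we integrate out the ordinary spins and reduce the gap to a percolation problem, which is solved in Sec.~\ref{sec:rare}. The Theorem is derived in Sec.~\ref{sec:phase}, and Sec.~\ref{sec:conclusion} discusses its scope. Two elementary estimates are left to the Appendix.

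\section{\label{sec:ksat}K-SAT Problem}

We use the ensemble of Ref.~\cite{ks06}. There are $M=\lfloor\gamma N\rfloor$ clauses, each with $K$ slots. Every slot independently receives a uniformly random variable and a random sign. The \emph{degree} of a variable is the number of slots it occupies. A set of clauses is \emph{connected} if it is connected through shared variables. Throughout, $K$ is larger than an absolute constant and $N$ is large in terms of $K$. Put
\begin{equation}
D_0=8K\gamma_*,\qquad D=3KD_0,
\end{equation}
and call a variable \emph{heavy} if its degree exceeds $D_0$. We need two properties of the formula. The second has a parameter $\Lambda\in[0,\ln N]$.

\begin{itemize}
\item[(S1)] Every set of $m\le\ln^3N$ clauses contains at least $(K-2)m$ distinct variables.
\item[(S2)] In every connected set of $m$ clauses, the heavy variables have total degree at most $12(Km+\Lambda)$.
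\end{itemize}

\begin{lemma}\label{random}
For $\gamma\le\gamma_*$, (S1) holds with probability $1-o(1)$. The expected number of clauses that lie in a connected set violating (S2) is at most $Ne^{-2\Lambda}$.
\end{lemma}

The proof is in the Appendix. Most of the paper is devoted to the following deterministic statement, in which the signs are arbitrary.

\begin{proposition}
A formula with at most $\gamma_*N$ clauses that obeys (S1) and (S2) has $\Delta(\Gamma)\ge\Gamma e^{-\epsilon_K\Lambda}/(300\ln K)$ for all $\Gamma>0$.
\end{proposition}

Fix such a formula. Declare the heavy variables \emph{bad}. As long as some clause that is not yet bad contains three distinct bad variables, declare that clause and all its variables bad. The remaining clauses and variables are \emph{good}. A good clause contains at most two bad variables. An \emph{island} $B$ is a component of the bad variables, joined through bad clauses. Its weight is
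\begin{equation}
w_B=|B|+\frac{\deg B}{D}\ \ge1,
\end{equation}
where $\deg B$ is the total degree of its variables. Let $G$ be the graph whose vertices are the islands and the good variables, two vertices being adjacent if a good clause meets both. Its distance is denoted by $d$.

\begin{lemma}\label{islands}
Every island has at most $\ln N$ bad clauses. If $S$ is a connected subgraph of $G$ with $l$ edges, then
\begin{equation}
\sum_{B\in S}w_B\le\delta\,(l+\Lambda),\qquad \delta=48K^2/D_0 .\label{sparse}
\end{equation}
\end{lemma}

\begin{proof}
Consider a component at any moment of the construction, with $m\le\ln^3N$ clauses and $s$ heavy variables. Each clause added at most $K-3$ new variables, so the component has at most $s+(K-3)m$ variables. By (S1), $m\le s$. A new clause joins at most $K$ components, so the first component with $m>\ln N$ would have $m\le K\ln N+1$. Then (S2) would give $m\le s\le12(K+1)m/D_0<m$, which is impossible.

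Let the islands of $S$ contain $s\ge1$ heavy variables of total degree $\Sigma\ge sD_0$. Take one good clause for each edge of $S$, and all bad clauses of these islands. If this gives no clause, take one containing the single heavy variable. The result is a connected set of at most $l+s$ clauses that contains all $s$ heavy variables. Hence $\Sigma\le12[K(l+\Sigma/D_0)+\Lambda]$, and so $\Sigma\le24(Kl+\Lambda)$. The islands have at most $Ks$ variables, whose total degree is at most $(K+1)\Sigma$. Their total weight is therefore at most $(K+1)\Sigma/D_0$.
\end{proof}

Each island can be satisfied in a simple way. By (S1), among any $m$ of its clauses at least $2(K-2)m-Km=(K-4)m$ variables belong to exactly one clause. So at least half of these clauses own such a private variable. Remove all of them in a first round, and call one private variable of each its \emph{guard}. Repeat with the remaining clauses. If the island has $m_B$ clauses, round $j$ removes at most $2^{1-j}m_B$. A guard chosen in round $j$ occurs in no other clause of a round $j'\ge j$. Let $y_B$ be the assignment in which each guard satisfies its own clause and all other spins of $B$ equal $+1$.

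Fix the islands at $y_B$ and choose the good variables at random. A good clause is then violated with probability at most $2^{4-K}$, and it shares good variables with at most $KD_0$ others. Since $e\,2^{4-K}(KD_0+1)\le1$, the Lov\'asz local lemma \cite{el} shows that the formula is satisfiable.

\section{\label{sec:review}Review of Earlier Results}

For large $K$ the satisfiability threshold is $2^K\ln2-O(1)$ \cite{dss}. Classical algorithms find solutions up to $(1-o_K(1))2^K\ln K/K$ \cite{fix}. Approximate counting and sampling were achieved up to $2^K/\mathrm{poly}(K)$ in Ref.~\cite{clwyy}, and have since been improved \cite{sampling}. These results concern the uniform measure on solutions. The ground state of (\ref{H}) defines a different measure, even as $\Gamma\to0$.

The quantum cavity method \cite{cavity} removed the static approximation and predicted a first-order transition for random XOR-SAT \cite{jorg}. Perturbation theory suggested further avoided crossings at small $\Gamma$ on hard instances \cite{akr}. Simulations of the QAA on random satisfiability reach only modest sizes \cite{hogg,hy}. Reference~\cite{review} surveys this work. The rigorous results closest to our setting are limitations: small gaps in the random energy model \cite{aw}, bounds on short evolutions \cite{mkb}, and trapping in clusters of solutions \cite{yw}. General theorems on the stability of a gap \cite{stability} require bounded degrees and interactions that are small compared with $\Gamma$. Neither condition holds here.

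Several of our tools are borrowed. The construction of bad variables, and the use of expansion to make violations nearly independent, come from Refs.~\cite{gggy,clwyy}. Induction on ratios of partition functions is a standard way to control cluster expansions \cite{ss}, and truncated expansions of such ratios are used in the counting local lemma \cite{clll}. The two-replica argument combines disagreement percolation \cite{vdb}, the bond representation of Ref.~\cite{es}, and the swap formula for the purity \cite{swap}.

Percolation with slow columns was analyzed on $\mathbb Z^d$ in Ref.~\cite{ck}, and the contact process on random graphs in Ref.~\cite{bnns}. We need an unoriented, long-range estimate on a graph of exponential growth. We obtain it from a version of strong-disorder renormalization \cite{fisher} in which clusters grow as in the Goemans--Williamson algorithm for Steiner trees \cite{gw}.

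\section{\label{sec:quantum}Quantum K-SAT}

Put $\lambda=2/\Gamma$. Expanding in the transverse field gives the exact path integral
\begin{equation}
Z(\beta)=\Tr e^{-\beta H/\Gamma}=\int\prod_i d\omega_i\,\exp\Big(-\lambda\sum_a\int_0^\beta\Pi_a\,dt\Big).
\end{equation}
Here $\omega_i$ is a periodic $\pm1$ trajectory, and $d\omega_i$ is a sum over its initial value and number of flips, with Lebesgue measure on the ordered flip times. All the estimates below are uniform in $\lambda\ge0$. Let
\begin{equation}
L=\ln K,\qquad \ell=\lceil\ln^2N\rceil,\qquad \beta=nL,\qquad n\ge100\ell .
\end{equation}
Slice $t\in\mathbb Z_n$ is the time interval $[tL,(t+1)L]$. From now on $\omega$ denotes the trajectories of the bad spins only.

The trajectories of one spin across one slice have total measure $\cosh L$ if their endpoints agree, and $\sinh L$ otherwise. We therefore describe the good spins by a product measure $\mathbb E$. Their values $x_{i,t}$ at the times $tL$ are independent and uniform. The trajectory in slice $t$ is a bridge generated from $x_{i,t}$, $x_{i,t+1}$ and independent randomness.

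The weight consists of factors $1-u_c$ with $0\le u_c\le1$, one for each \emph{constraint} $c$. A \emph{link} $c=(i,t)$ belongs to a good spin, and a \emph{cell} $c=(a,t)$ to a good clause:
\begin{equation}
u_{(i,t)}=(1-\tanh L)\,\mathbf 1[x_{i,t}\ne x_{i,t+1}],\qquad
u_{(a,t)}=1-\exp\Big(-\lambda\int_{tL}^{(t+1)L}\Pi_a\,dt'\Big).
\end{equation}
Let $\mathcal C$ be the set of constraints, $N_g$ the number of good spins, and $V$ the number of violated bad clauses. Then
\begin{equation}
Z(\beta)=(2\cosh L)^{nN_g}\int d\omega\,e^{-\lambda\int V}Q(\omega),\qquad Q(\omega)=\mathbb E\prod_{c\in\mathcal C}(1-u_c).\label{ZQ}
\end{equation}

\subsection{Effective Action}

Two constraints are \emph{adjacent} if they share a good spin and their slices differ by at most one. Families of constraints with no adjacency between them are independent. Let $\mathcal N(Y)$ consist of a set $Y$ and its neighbors. Put $\eta_c=1/D$ for cells and $\eta_c=1/(3K)$ for links. Since $\mathcal N(c)$ contains at most $D$ cells and $3K$ links,
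\begin{equation}
\sum_{b\in\mathcal N(c)}\eta_b\le2 .\label{nbr}
\end{equation}

\begin{lemma}\label{polymer}
Let $W(Y)=\sup_\omega\mathbb E\prod_{b\in Y}u_b$. For every $c$, the sum of $W(Y)e^{3|Y|}$ over connected sets $Y\ni c$ with $|Y|\le\ell$ is at most $\eta_c/2$.
\end{lemma}

\begin{proof}
The cells of $Y$ that belong to one clause form runs of consecutive slices. Call the first, third, fifth, \dots\ cells of each run \emph{leaders}. Let $m_t$ be the number of leaders in slice $t$, and $m=\sum_tm_t$. Call a pair $(i,t)$ \emph{fresh} if the good spin $i$ occurs in a leader of slice $t$ but in no leader of slice $t-1$. The leaders of these two slices belong to distinct clauses. By (S1), slice $t$ has at least $(K-4)(m_t+m_{t-1})-Km_{t-1}$ fresh pairs, so there are at least $(K-8)m$ in total. The trajectories of distinct fresh pairs are independent, because $(i,t)$ and $(i,t+1)$ cannot both be fresh.

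Assign each fresh pair to one leader that contains it. If a leader receives $j$ spins, its $u$ vanishes unless these spins take prescribed values simultaneously at some time in the slice. For stationary spins flipping at unit rate, this has probability at most $2^{-j}(1+jL)$: add the initial probability to the expected number of entrances. Our law of these $j\le K$ trajectories has density at most $(1-e^{-2L})^{-K}\le2$ with respect to the stationary one. The leaders therefore contribute at most $\bar p^{\,m}$, where $\bar p=2(1+KL)2^{8-K}$. Each link contributes at most $2K^{-2}$.

Put $\kappa=e^{-7}/8$. The choice of $\gamma_*$ gives $D\bar p<3\cdot10^{-5}<\kappa$, and $2K^{-2}\le\kappa/(3K)$. If $Y'$ is the set of leaders and links of $Y$, then $W(Y)\le\prod_{b\in Y'}\kappa\eta_b$. Also $|Y|\le2|Y'|$, and each $Y'$ arises from at most $2^{|Y'|}$ sets $Y$. The required sum is thus at most
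\[
\sum_{Y'}\prod_{b\in Y'}v_b,\qquad v_b=2e^6\kappa\eta_b=\frac{\eta_b}{4e}.
\]
The set $Y'$ contains $c$ or its predecessor in time. It is connected if slices are allowed to differ by two, and for this wider adjacency the sum in (\ref{nbr}) is at most $4$. Removing the root and inducting on size bounds the sum over connected sets with root $c$ by $v_c\prod_{b\sim c}(1+ev_b)\le ev_c=\eta_c/4$. There are two possible roots.
\end{proof}

We have no such control of large sets, so the cluster expansion has to be stopped at order $\ell$. Positivity of the factors $1-u_c$ bounds the remainder.

\begin{lemma}\label{action}
There are functions $\Phi_X(\omega)$, indexed by connected sets $X\subset\mathcal C$ with $|X|<\ell$ and determined by the joint law of $(u_c)_{c\in X}$, such that, with $\varphi_X=\sup_\omega|\Phi_X|$,
\begin{equation}
\Big|\ln Q(\omega)-\sum_X\Phi_X(\omega)\Big|\le|\mathcal C|e^{-\ell},\qquad
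\sum_{X\ni c}\varphi_Xe^{|X|}\le\eta_c .\label{Phi}
\end{equation}
\end{lemma}

\begin{proof}
For $z\in[0,1]^{\mathcal C}$ and $F\subset\mathcal C$ put $Q_F=\mathbb E\prod_{c\in F}(1-z_cu_c)$. Write a function of $z$ and $\omega$ as its Taylor polynomial plus a remainder, $f=\sum_{|\mathbf n|<\ell}f_{\mathbf n}z^{\mathbf n}+f_*$, and define
\[
\|f\|=\sum_{|\mathbf n|<\ell}e^{|\mathbf n|}\sup_\omega|f_{\mathbf n}|+e^\ell\sup_{\omega,z}\frac{|f_*|}{|z|_\infty^\ell}.
\]
This norm is complete and submultiplicative, and it dominates $\sup|f|$. We show by induction on $|F|$ that $Q_F>0$ and
\begin{equation}
\|\ln(Q_F/Q_{F\setminus c})\|\le\eta_c\qquad(c\in F).\label{ratio}
\end{equation}

Expand $Q_F-Q_{F\setminus c}$ as follows. Start from $Y=\{c\}$ with the factor $-z_cu_c$. Take the first unexamined $b\in F$ adjacent to $Y$, split its factor into $1$ and $-z_bu_b$, and in the second term add $b$ to $Y$. Stop when no such $b$ remains or when $|Y|=\ell$. Each connected set $Y$ arises at most once. A term with $|Y|<\ell$ equals
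\[
Q_{F\setminus\mathcal N(Y)}\ \mathbb E\prod_{b\in Y}(-z_bu_b).
\]
A term with $|Y|=\ell$ may retain some factors $1-z_bu_b\in[0,1]$ of neighbors of $Y$. Dropping them bounds its modulus by $|z|_\infty^\ell W(Y)Q_{F\setminus\mathcal N(Y)}$.

Removing the neighbors one at a time, the induction hypothesis and (\ref{nbr}) give $\|Q_{F\setminus\mathcal N(Y)}/Q_{F\setminus c}\|\le e^{2|Y|}$. By Lemma~\ref{polymer}, $\|Q_F/Q_{F\setminus c}-1\|\le\eta_c/2$. The series for the logarithm now gives (\ref{ratio}).

Let $\Phi_X$ be the sum, at $z=1$, of the Taylor terms of $\ln Q_{\mathcal C}$ with degree below $\ell$ and support $X$. Setting the other $z_c$ to zero shows that it is determined by $Q_X$, and that it vanishes for disconnected $X$. The first bound in (\ref{Phi}) follows by writing $\ln Q_{\mathcal C}$ as a sum of $|\mathcal C|$ increments (\ref{ratio}). The second is (\ref{ratio}) with $F=\mathcal C$.
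\end{proof}

\subsection{Two Replicas}

Let $\tilde Z_n$ be the integral in (\ref{ZQ}) with $Q$ replaced by $\exp\sum_X\Phi_X$. We compare $\tilde Z_{2n}$ with $\tilde Z_n^2$. Take two independent replicas $\omega,\omega'$ weighted as in $\tilde Z_n$, and define bonds on the \emph{sites} $(B,t)$, where $B$ is an island and $t\in\mathbb Z_n$.

The \emph{vertical bond} between $(B,t-1)$ and $(B,t)$ is closed if the replicas agree on $B$ at time $tL$, and open otherwise. The \emph{bond of $X$} joins all sites $(B,t)$ such that $X$ contains a cell $(a,t)$ with $a$ meeting $B$. If there is no such site, $\Phi_X$ is a constant. Otherwise write
\begin{equation}
e^{\Phi_X(\omega)+\Phi_X(\omega')}=e^{-2\varphi_X}\big[1+(e^{\Psi_X}-1)\big],\qquad 0\le\Psi_X\le4\varphi_X,\label{FK}
\end{equation}
and call the bond closed in the first term and open in the second.

Each $X$ spans fewer than $n/2$ slices, so the time displacement between two sites of a bond is a well-defined integer. A \emph{trail} is a walk on sites that uses distinct bonds. It \emph{winds} if it returns to its first site with nonzero total displacement. Let $P_{\rm w}$ be the probability that some open trail winds.

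\begin{lemma}\label{purity}
$Z(2\beta)/Z(\beta)^2\ge1-P_{\rm w}-4|\mathcal C|e^{-\ell}$.
\end{lemma}

\begin{proof}
A configuration of $\tilde Z_n^2$ gives each site an ordered pair of trajectories, and consecutive pairs match at their common time. A configuration of $\tilde Z_{2n}$ has the same description, except that the two members are interchanged across the seam between slices $n-1$ and $0$. Each $X$ has two lifts to the longer circle, carrying the same function $\Phi_X$. So (\ref{FK}) applies there too, with the same constants.

Suppose no open trail winds. Then every closed walk along open bonds has zero displacement, since a shortest counterexample could not use a bond twice. Each open cluster therefore has a lift $\tilde t$ of its times to $\mathbb Z$, which we fix by setting $\tilde t=t\in[0,n)$ at its first site in a given order. Interchange the two members at every site where $\lfloor\tilde t/n\rfloor$ is odd.

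Within an open bond, the interchange switches on or off exactly at the seam. Across a closed vertical bond the members coincide, so they still match. Closed bonds of sets $X$ have constant weight. We have thus produced a configuration of $\tilde Z_{2n}$ with the same weight and the same open bonds. The map is injective and preserves the measure, so $\tilde Z_{2n}\ge(1-P_{\rm w})\tilde Z_n^2$. Now use (\ref{Phi}) on both circles.
\end{proof}

We next compare the bonds with independent ones. Given the replicas, the bonds of the sets $X$ are independent, and each is open with probability at most $p_X=4\varphi_X\le4/D\le1/2$. For vertical bonds we use the following estimate, proved in the Appendix with the help of the guards.

\begin{lemma}\label{cut}
Give the trajectories of an island $B$ on $[-1,1]$ arbitrary fixed endpoints, and weight them by $e^{-\lambda\int V_B}$, where $V_B$ counts the violated clauses of $B$. Then $B$ is in the state $y_B$ at time $0$ with probability at least $e^{-11|B|}$.
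\end{lemma}

Condition on everything except the trajectories of $B$ during $(tL-1,tL+1)$. This fixes all other vertical bonds. By (\ref{Phi}), the terms $\Phi_X$ that involve the window have total modulus at most $2\deg B/D$. So both replicas equal $y_B$ at time $tL$ with conditional probability at least $(e^{-11|B|-4\deg B/D})^2\ge e^{-22w_B}$.

Revealing the vertical bonds one at a time, and then the others, couples the open bonds to a subset of those of an \emph{independent} model. In that model a vertical bond of $B$ is closed with probability $e^{-22w_B}$, and the bond of $X$ is open with probability $p_X$. It suffices to bound $P_{\rm w}$ there.

The bond of $X$ has at most $2|X|$ sites. Any two of them are within distance $|X|$ in $G$ and within $|X|$ slices. For $x=(B,t)$ write $w_x=w_B$, and let $t_{xy}$ be the displacement from $x$ to $y$. By (\ref{Phi}) there is an absolute constant $C_0\ge22$ such that
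\begin{equation}
\sum_{e\ni x}p_e\sum_{y\in e}e^{d(x,y)/2}(1+|t_{xy}|)^2e^{|t_{xy}|/100}\le C_0w_x ,\label{decay}
\end{equation}
where $e$ runs over all bonds and $p_e$ is the probability that $e$ is open.

\section{\label{sec:rare}Rare Regions}

An open cluster can run along an island for a time exponential in $w_B$, and during that time it can reach distant islands. We control this by merging islands that are close compared with the logarithm of their lifetimes, and by eliminating islands once they are fast on the current time scale.

\begin{lemma}\label{wind}
There is an absolute constant $A$ such that, if $\delta\le1/(80A)$ and $\tau=100e^{7A\delta\Lambda}$, then
\begin{equation}
P_{\rm w}\le2Nn\tau^4e^{-n/\tau}.
\end{equation}
\end{lemma}

The proof occupies this section. We take $A\ge2600C_0$ to be a sufficiently large integer, and put $R=20$.

\subsection{Merging and Elimination of Islands}

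We construct partitions $\mathcal P_0,\mathcal P_1,\dots$ of the vertices of $G$ into connected blocks. Some blocks are \emph{live}. A live block $I$ has a \emph{core}, which is a nonempty set of islands in $I$, and an integer \emph{budget} $b(I)\ge0$. In $\mathcal P_0$ the blocks are single vertices. The live ones are the islands, with core $\{B\}$ and $b=\lceil Aw_B\rceil$.

Let $d_k$ be the distance after each block of $\mathcal P_k$ is contracted to a point. Call a live block \emph{expiring} if $b=0$, and \emph{growing} otherwise. Take the $d_k$-ball of radius $R$ around every growing block, and unite overlapping balls. The resulting unions are the live blocks of $\mathcal P_{k+1}$. If such a block $I$ contains the growing blocks $I_1,\dots,I_r$, its core is the union of their cores, and
\begin{equation}
b(I)+1=\sum_{j=1}^rb(I_j).\label{budget}
\end{equation}
All other blocks are kept and are not live. The construction has four properties.

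\begin{itemize}
\item[(i)] No block expires before stage $A$.
\item[(ii)] The total weight of a core at stage $k$ satisfies $w(I)\le2^k(b(I)+1)/A$.
\item[(iii)] If two growing blocks go into different blocks of $\mathcal P_{k+1}$, their distance falls by at least $2R$.
\item[(iv)] Live blocks exist only for $k\le2A\delta\Lambda$.
\end{itemize}

Properties (i) and (ii) follow by induction from (\ref{budget}) and $b(I_j)+1\le2b(I_j)$. For (iii), the first and last $R$ edges of a shortest path are contracted.

To prove (iv), define for a nonempty connected subgraph $S$ of $G$ with $l$ edges
\[
h(S)=\sum_{B\in S}\big(\lceil Aw_B\rceil+1\big)-\frac{l}{2R}.
\]
We claim that any list of $m$ vertices of a block $I\in\mathcal P_k$, with repetitions allowed, lies in a connected subgraph $S$ of $I$ with
\begin{equation}
h(S)\ge\begin{cases}b(I)+1+k-mk/2,& I\text{ live},\\ k-mk/2,& I\text{ not live and }m\ge2.\end{cases}\label{steiner}
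\end{equation}
This is clear for $k=0$. The first bound implies the second, and the second persists as $k$ increases. It remains to treat a new live block $I\in\mathcal P_{k+1}$.

In the contracted graph of stage $k$, join $I_1,\dots,I_r$ and the blocks containing the listed vertices by a minimal tree inside $I$. Let it have $\nu$ nodes. The balls provide such a tree with $\nu-1\le2R(r-1)+Rm$. Realize each tree edge by an edge of $G$, and add its ends to the lists of the two blocks. The lists now have $m+2\nu-2$ entries. By minimality, every node that is not growing has at least two. Apply (\ref{steiner}) in each node and join the resulting subgraphs:
\begin{align*}
h(S)&\ge\sum_j\big(b(I_j)+1\big)+k\nu-\frac k2(m+2\nu-2)-(r-1)-\frac m2\\
&=b(I)+1+(k+1)-\frac{m(k+1)}2 .
\end{align*}
This proves the claim. Taking $m=0$, a live block at stage $k$ yields a subgraph with $h(S)>k$. But (\ref{sparse}) gives $h(S)\le2A\delta(l+\Lambda)-l/(2R)\le2A\delta\Lambda$. This proves (iv).

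\subsection{Renormalized Percolation}

We use two inequalities for independent bonds. Decreasing events are positively correlated (Harris \cite{harris}). The probability that several increasing events occur on disjoint sets of bonds is at most the product of their probabilities (BK \cite{bk}). Times are lifted to $\mathbb Z$ along trails, and sums over an endpoint $y$ include all its lifts.

The time scale of stage $k$ is $T_k=32^k$. By (iv), $100T_k\le\tau$ at every stage with a live block. Let $\mathcal S_k$ be the set of sites whose islands lie in cores at stage $k$. A \emph{$k$-step} is an open trail that starts and ends in $\mathcal S_k$ and does not visit $\mathcal S_k$ in between. It is \emph{external} if its ends are in different blocks. Otherwise it is \emph{short} if $|t_{xy}|\le T_k$, and \emph{long} if not. Define
\[
J_k(x,y)=\sum_{e\ni x}\mathbb P(\text{there is a $k$-step from $x$ to $y$ whose first bond is $e$}).
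\]
Put $\theta_k(x,y)=1$ within a block and $\theta_k(x,y)=e^{d_k(x,y)/2+Rk}$ between different blocks. Put $g(t)=(1+|t|)^2e^{|t|/\tau}$, so that $g(t+t')\le g(t)g(t')$.

A \emph{crossing} of a time window in a live block $I$ is a trail of short steps in $I$ that starts at or before the beginning of the window and ends at or after its end. Let $q_k(I)$ be the probability that a given window of length $T_k$ has no crossing.

A crossing of $[0,2jT_k]$ contains disjoint crossings of the $j$ windows $[2iT_k,(2i+1)T_k]$, $0\le i<j$. Indeed, the first step that reaches the end of one window stops before the next window begins. By BK,
\begin{equation}
\mathbb P\big(\text{$[0,2jT_k]$ is crossed in $I$}\big)\le\big(1-q_k(I)\big)^j.\label{cross}
\end{equation}

We prove by induction on $k$ that
\begin{align}
\sum_yJ_k(x,y)\,\theta_k(x,y)\,g(t_{xy})&\le C_0w_x\prod_{j<k}(1+2^{-j})\le5C_0w_x,\label{indJ}\\
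q_k(I)&\ge\exp\big[-(2-2^{-k})(b(I)+1)\big].\label{indq}
\end{align}
For $k=0$, (\ref{indJ}) follows from (\ref{decay}). A crossing of $[0,1]$ needs an open bond containing both $(B,0)$ and $(B,1)$. Hence $q_0\ge e^{-22w_B-2C_0w_B}\ge e^{-Aw_B}$, which gives (\ref{indq}).

\emph{Inductive step for (\ref{indq}).} Let $I$ be formed from $I_1,\dots,I_r$. Let $\mathcal E$ be the event that no long or external $k$-step starts in the core of $I$ at a time in $[-T_{k+1},T_{k+1}]$. Such steps have $\theta_kg\ge T_k^2$. Their first bond is not vertical, so each term in their $J_k$ is at most $1/2$. There are at most $65T_k$ starting times. The Harris inequality, (\ref{indJ}) and (ii) give
\[
\mathbb P(\mathcal E)\ge\exp\big[-650C_0w(I)/T_k\big]\ge\exp\big[-2^{-k-1}(b(I)+1)\big].
\]

A crossing of $[0,T_{k+1}]$ at stage $k+1$ can be trimmed so that all its steps start in $[-T_{k+1},T_{k+1}]$. On $\mathcal E$, each of these steps begins with a short $k$-step. That step ends in $\mathcal S_{k+1}$ and is therefore the whole step. So the crossing is a stage-$k$ crossing of $[0,32T_k]$ in a single $I_j$.

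Put $c_k=2-2^{-k}$. By (\ref{cross}), the probability that $I_j$ has no such crossing is at least
\[
1-\big(1-q_k(I_j)\big)^{16}\ge\min\big\{\tfrac12,\,8q_k(I_j)\big\}\ge e^{-c_kb(I_j)},
\]
because $8>e^2$ and $b(I_j)\ge1$. The Harris inequality and (\ref{budget}) now give $q_{k+1}(I)\ge\mathbb P(\mathcal E)\,e^{-c_k(b(I)+1)}$. This is (\ref{indq}) at stage $k+1$.

\emph{Passage through an expiring block.} Let $I$ expire at stage $k$. Then $k\ge A$, $w(I)\le2^k$, and $q_k(I)\ge e^{-2}$. For sites $x,y$ of its core, let $U(x,y)$ be the probability that they are joined by a trail of short and long $k$-steps, possibly empty. Let $U_0$ be the same probability with short steps only, and let $J'$ be $J_k$ restricted to long steps. For a kernel $F$ on the core define
\[
\|F\|_p=\max_x\sum_yF(x,y)(1+|t_{xy}|)^pe^{|t_{xy}|/\tau},\qquad p=0,2 .
\]
By (\ref{cross}), $U_0(x,y)\le(1-e^{-2})^{\lfloor|t_{xy}|/2T_k\rfloor}$. Since $\tau\ge100T_k$, this and (\ref{indJ}) give
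\[
\|U_0\|_p\le C2^kT_k^{1+p},\qquad \|J'\|_p\le C2^kT_k^{p-2},
\]
with an absolute constant $C$. In particular $\|J'\|_0\|U_0\|_0\le C^28^{-k}\le1/2$.

By BK, $U\le\sum_{j\ge0}U_0(J'U_0)^j$. Apply $(1+|\sum_{i=1}^mt_i|)^2\le m\sum_i(1+|t_i|)^2$ to the $m=2j+1$ factors of each term. Only one factor at a time is then measured in $\|\cdot\|_2$, and the series converges geometrically. For $A$ large,
\begin{equation}
\|U\|_2\le C'\big(2^kT_k^3+8^kT_k^2\big)\le T_k^4.\label{U}
\end{equation}

\emph{Inductive step for (\ref{indJ}).} By (iii), $\theta_{k+1}\le\theta_k$ on $\mathcal S_{k+1}$. A $(k+1)$-step from $x$ to $y$ is either a $k$-step, or it consists of $j\ge1$ passages through expiring blocks and $j+1$ external $k$-steps. In the second case the triangle inequality for $d_k$ gives
\[
\theta_{k+1}(x,y)\le e^{-Rkj}\prod_{\text{external steps}}\theta_k .
\]
Use BK and sum over the intermediate sites. By (\ref{U}) and (\ref{indJ}), each passage, together with the external step after it, multiplies the sum by at most
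\begin{equation}
\rho_k=T_k^4\cdot5C_02^k\cdot e^{-Rk}\le2^{-k-1}\qquad(k\ge A).\label{rho}
\end{equation}
So the bound on the sum in (\ref{indJ}) grows by at most $\sum_{j\ge0}\rho_k^j\le1+2^{-k}$. For $k<A$ there are no passages. This completes the induction.

\emph{Winding trails.} Given a winding trail, let $k$ be the last stage at which it visits $\mathcal S_k$, and start it at such a visit $x$. All its visits to $\mathcal S_k$ are in expiring cores. It is therefore an alternating sequence of passages and external steps, with total displacement at least $n$ in modulus. External steps have $\theta_k\ge e^{Rk}$. By (\ref{U}) and (\ref{rho}), the probability of such a trail from $x$ is at most
\[
e^{-n/\tau}\,T_k^4\sum_{j\ge0}\rho_k^j\le2\tau^4e^{-n/\tau}.
\]
Every island belongs to an expiring core at exactly one stage. Summing over at most $Nn$ sites proves Lemma~\ref{wind}.

\section{\label{sec:phase}Gap, Running Time and Phase Diagram}

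We can now prove the Proposition. Since $\delta=O(K^42^{-K}\ln K)$, for large $K$ we have $\delta\le1/(80A)$ and $7A\delta\le\epsilon_K$. Thus $\tau\le100e^{\epsilon_K\Lambda}\le100N$. Choose $n=\lceil\tau\ell\rceil$. Then $n$, $\tau$ and $|\mathcal C|$ are bounded by powers of $N$, while $\ell\ge\ln^2N$. Let $\pi_0\ge\pi_1\ge\cdots$ be the Gibbs weights of the levels. Lemmas~\ref{purity} and~\ref{wind} give
\begin{equation}
\pi_0\ge\sum_j\pi_j^2=\frac{Z(2\beta)}{Z(\beta)^2}\ge1-\tfrac12e^{-\ell/2}.
\end{equation}
Hence $e^{-\beta\Delta/\Gamma}=\pi_1/\pi_0\le e^{-\ell/2}$, and
\begin{equation}
\frac\Delta\Gamma\ge\frac{\ell}{2nL}\ge\frac1{3\tau L}\ge\frac{e^{-\epsilon_K\Lambda}}{300\ln K}.
\end{equation}
This is the Proposition. By Lemma~\ref{random}, (S1) and (S2) with $\Lambda=\ln N$ hold with probability $1-o(1)$. Part (a) follows.

For part (b), satisfiability was shown in Sec.~\ref{sec:ksat}. By (a), the gap of (\ref{linear}) obeys $\Delta_s\ge(1-s)N^{-1/10}$. Also $\|\mathcal H'\|=O(N)$ and $\mathcal H''=0$. The adiabatic theorem of Ref.~\cite{jrs} (Theorem~3) bounds the distance between the projectors on the evolved state and on the ground state at $s_1$ by
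\begin{equation}
\frac1{t_f}\left[\frac{\|\mathcal H'\|}{\Delta_0^2}+\frac{\|\mathcal H'\|}{\Delta_{s_1}^2}+7\int_0^{s_1}\frac{\|\mathcal H'\|^2}{\Delta_s^3}\,ds\right].
\end{equation}
For $s_1=1-N^{-11/10}$ this is $O(N^{9/2}/t_f)=O(N^{-1/2})$.

The ground-state energy at $s_1$ is at most zero, as a satisfying assignment used as a trial state shows. During the rest of the evolution the mean energy changes by at most $\|\mathcal H'\|(1-s_1)=O(N^{-1/10})$. Every violating assignment has final energy at least $2$. So the ground state at $s_1$ evolves into a state that fails with probability $O(N^{-1/10})$. This proves (b).

For part (c), put $S^x=\sum_i\hat\sigma^x_i$. Second-order perturbation theory and the double-commutator sum rule give
\begin{equation}
0\le-E_0''=2\sum_{j\ge1}\frac{|\langle j|S^x|0\rangle|^2}{E_j-E_0}\le\frac{\langle0|[S^x,[H,S^x]]|0\rangle}{\Delta^2}\le\frac{8K^2M}{\Delta^2}.\label{curv}
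\end{equation}
To obtain a bound per spin that is independent of $N$, we remove the slowest regions. Fix $\Gamma>0$ and $0<\xi\le\min(1,\Gamma/2)$, and take $\Lambda=\ln(1/\xi)$. Delete every clause that lies in a connected set violating (S2). By Lemma~\ref{random}, at most $N\xi^2$ clauses are deleted on average, and each changes $E_0$ by at most $2$.

Deletion cannot raise a degree or create a connected set, so the remaining formula obeys (S2). When (S1) holds, its gap is at least $\Gamma\xi^{\epsilon_K}/(600\ln K)$ on $[\Gamma-\xi,\Gamma+\xi]$. The failure of (S1) contributes $o(1)$ to energy differences per spin, because $|E_0'|\le N$. Applying (\ref{curv}) to the remaining formula and letting $N\to\infty$, we find
\begin{equation}
0\le2e(\Gamma)-e(\Gamma+\xi)-e(\Gamma-\xi)\le C_K\big(1+\Gamma^{-2}\big)\,\xi^{2-2\epsilon_K},
\end{equation}
where $C_K$ depends only on $K$. Dividing by $\xi$ and letting $\xi\to0$ shows that the one-sided derivatives of the concave function $e$ agree. A differentiable concave function is continuously differentiable, which proves (c).

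\section{\label{sec:conclusion}Conclusion}

For large $K$, the whole strip $\gamma\le\gamma_*$, $\Gamma>0$ of the phase diagram of random $K$-SAT is free of cusps in $\Gamma$ and of exponentially small values of $\Delta/\Gamma$. The standard QAA, with a uniform field and a linear schedule, solves these instances in polynomial time. The strip extends to within a factor $O(K^3\ln K)$ of the satisfiability threshold.

The power of $N$ in (\ref{main}) comes only from the heavy variables. If a formula obeys (S1) and has none, the Proposition with $\Lambda=0$ gives $\Delta\ge\Gamma/(300\ln K)$ at every field.

The result has three limitations. First, it requires large $K$. We have not optimized the constants, and we make no claim about $K=3$, the case treated approximately in Refs.~\cite{ks06,ks08}. Second, part (c) excludes a jump of the transverse magnetization but not weaker singularities. Third, there is no quantum speedup here, since classical algorithms work up to $\gamma\sim2^K\ln K/K$. Our expansion bounds every term by its absolute value, and going beyond $2^K/K^3$ will probably require the cancellations provided by the random signs.

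\appendix
\section*{Appendix}

\emph{Proof of Lemma~\ref{random}.} If $m$ clauses violate (S1), at least $2m$ of their $Km$ slots repeat the variable of an earlier slot. The probability that this happens for some set is at most
\[
\sum_{1\le m\le\ln^3N}M^m2^{Km}(Km/N)^{2m}=o(1).
\]

Counting spanning trees, the expected number of connected sets of $m$ clauses is at most
\[
\binom Mm m^{m-2}(K^2/N)^{m-1}\le N(e\gamma K^2)^m\le N2^{Km}.
\]
Condition on the $m$ clauses, and choose a subset $O$ of their variables in one of at most $2^{Km}$ ways. Suppose $O$ is their set of heavy variables and violates (S2). The $m$ clauses hold at most $Km$ occurrences of $O$, so the other clauses hold at least
\[
y=\max\{6(Km+\Lambda),\,D_0|O|/2\}.
\]
The number of these occurrences is binomial, with mean $\mu\le K\gamma|O|\le y/4$. It reaches $y$ with probability at most $(e\mu/y)^y\le(e/4)^y\le e^{-2(Km+\Lambda)}$. The expected number of clauses in violating sets is therefore at most $\sum_mmN(4/e^2)^{Km}e^{-2\Lambda}\le Ne^{-2\Lambda}$.

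\medskip
\emph{Proof of Lemma~\ref{cut}.} Give a guard of round $j$ the interval $[\frac12+2^{-j-1},\frac12+2^{-j}]$, and every other spin of $B$ the interval $[0,\frac12]$. For each spin choose $r,r'$ independently and uniformly in its interval. Overwrite its trajectory on $[-r,r']$ with its value in $y_B$.

Apart from its own guard, a clause of round $j$ contains only guards of later rounds and spins that are not guards. Whenever one of these is overwritten, so is its own guard, and the clause is satisfied. Overwriting therefore creates no violation and cannot decrease the weight $e^{-\lambda\int V_B}$.

Consider one spin with interval length $s$ and target value $\sigma$. Let $\tilde x$ be the result of overwriting its trajectory $x$. For every $f\ge0$,
\begin{equation}
\int dx\int\frac{dr\,dr'}{s^2}\,f(\tilde x)\le\frac{4e^2}{s^2}\int dx\,f(x)\,\mathbf 1[x(0)=\sigma].\label{overwrite}
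\end{equation}
To see this, first integrate over the erased part of $x$, whose measure is at most $e^2$ for given endpoints. If $x(-r)\ne\sigma$, then $-r$ is the last flip of $\tilde x$ before time $0$, and $dr$ is the measure of that flip. If $x(-r)=\sigma$, the integral over $r$ gives at most $s\le1$. The same two cases occur at $r'$, which proves (\ref{overwrite}).

Apply (\ref{overwrite}) to each spin in turn. Since $m_B\le|B|$, the product of the constants is at most
\[
(16e^2)^{|B|}\,4^{\,m_B\sum_jj2^{1-j}}\le(16e^2\cdot4^4)^{|B|}\le e^{11|B|}.
\]
The total weight is thus at most $e^{11|B|}$ times the weight of the trajectories that pass through $y_B$.

\end{document}
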